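\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Bergman projection induced by logarithmically subharmonic weight]{Bergman projection induced by non-radial logarithmically subharmonic weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be a logarithmically subharmonic weight on the unit disc which reproduces at the origin. No symmetry, smoothness or doubling is assumed. Its Bergman kernel is shown to be a Calder\'on--Zygmund kernel with
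$$|B^\om_a(z)|\asymp\frac1{\om(S(a,z))},$$
where $S(a,z)$ is a smallest Carleson square containing $a$ and $z$, and the constants are absolute. The weighted strong and weak type inequalities for the Bergman projection $P_\om$ are then characterized by Bekoll\'e--Bonami conditions. As an application, every invariant subspace of index one in $A^p$, $1<p<\infty$, is complemented. The results remain true when the weight carries a factor $(1-|z|^2)^\alpha$ with $\alpha<1$, and those on $B^\om_a$ and $P_\om$ fail for every $\alpha>1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $\alpha\ge0$, let $\LL_\alpha$ be the class of functions $\om$ on the unit disc $\D$ such that
$$\log\frac{\om(z)}{(1-|z|^2)^\alpha}$$
is subharmonic and not identically $-\infty$. Thus $\LL_0$ consists of the logarithmically subharmonic weights. We write $dA$ for normalized area measure, $\om(E)=\int_E\om\,dA$ and $L^p_\om=L^p(\om\,dA)$. The analytic functions in $L^p_\om$ form the Bergman space $A^p_\om$. It is denoted by $A^p_\alpha$ if $\om(z)=(1-|z|^2)^\alpha$, and $A^p=A^p_0$. If $\om$ is integrable, $\PP^p_\om$ is the closure of the polynomials in $A^p_\om$. An integrable weight is \emph{reproducing} if
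$$\int_\D f\om\,dA=f(0)$$
for all polynomials $f$. Every radial weight of mass one is reproducing. So is $|G|^p$ when $G$ is the canonical divisor of an arbitrary $A^p$ zero set \cite{H91,DKSS}, and this is why the reproducing weights in $\LL_0$ are central in the function theory of Bergman spaces.

Let $B^\om_a$ be the reproducing kernel of $\PP^2_\om$ at $a\in\D$. The orthogonal projection of $L^2_\om$ onto $\PP^2_\om$ is the Bergman projection
$$P_\om(f)(z)=\int_\D f(\zeta)B^\om_\zeta(z)\om(\zeta)\,dA(\zeta).$$
Given a measurable $v:\D\to(0,\infty)$, put $L^p_\om(v)=L^p_{v\om}$. The Carleson square over an arc $I$ of the unit circle $\T$ is $S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$, where $|\T|=1$. We write
$$\langle f\rangle_S=\frac1{\om(S)}\int_Sf\om\,dA,\qquad M_\om(f)(z)=\sup_{S\ni z}\langle|f|\rangle_S,$$
with $S$ running over the Carleson squares. For $1<p<\infty$, the class $B_{p,\om}$ is defined by
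$$B_{p,\om}(v)=\sup_S\langle v\rangle_S\langle v^{1-p'}\rangle_S^{p-1}<\infty,$$
and $v\in B_{1,\om}$ means that $M_\om(v)\le Cv$ almost everywhere.

For the standard weights, Bekoll\'e and Bonami \cite{BB,B82} proved that these conditions describe the weighted inequalities for $P_\om$, and Pott and Reguera \cite{PoRe} found the sharp dependence on $B_{p,\om}(v)$. Pel\'aez, R\"atty\"a and Wick \cite{PRW} extended the theory to regular radial weights whose kernels have the form
\begin{equation}\label{eq:rep}
B^\om_a(z)=\frac1{(1-\ol az)^\gamma}\int_0^1\frac{d\tau(r)}{1-r\ol az},\qquad \gamma\ge1,\quad\tau\ge0.
\end{equation}
The model for \eqref{eq:rep} is Shimorin's formula \cite{S02} for the radial weights in $\LL_0$. The radial theory has advanced a great deal since then. Pel\'aez and R\"atty\"a \cite{PR21} and Li and Wang \cite{LW} determined the radial weights for which $P_\om$ is bounded on $L^p_\om$. Upper estimates for the kernels of radial doubling weights were obtained in \cite{LW,PRWW}, and Duan, Hong, Wang and Wang \cite{DHWW} removed \eqref{eq:rep} from the $L^p$-theorem of \cite{PRW}. These results rest on the expansion of the kernel in terms of the moments of the weight.

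There is no such expansion for a non-radial weight. For reproducing $\om\in\LL_0$, the kernel has no zeros and satisfies $|B^\om_a(z)|\le2|1-\ol az|^{-2}$; see Duren, Khavinson and Shapiro \cite{DKS}, Hedenmalm, Jakobsson and Shimorin \cite{HJS}, and the off-diagonal bounds of Hedenmalm \cite{H00}. To our knowledge, it has not been known how large the kernel actually is, or whether $P_\om$ must be bounded on $L^p_\om$ for a single $p\ne2$.

Our first result determines the size and the smoothness of the kernel. Let $S(a,z)$ be a Carleson square of least side length containing $a$ and $z$. This side length is comparable to $|1-\ol az|$.

\begin{theorem}\label{th:kernel}
Let $0\le\alpha<1$ and $0<\delta<\frac{1-\alpha}2$, and let $\om\in\LL_\alpha$ be reproducing. Then, for all $a,z\in\D$,
\begin{equation}\label{eq:size}
|B^\om_a(z)|\asymp\frac1{\om(S(a,z))}
\end{equation}
and
\begin{equation}\label{eq:grad}
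(1-|z|)\left|\frac{(B^\om_a)'(z)}{B^\om_a(z)}\right|\lesssim\left(\frac{1-|z|}{|1-\ol az|}\right)^\delta.
\end{equation}
The constants depend only on $\alpha$ and $\delta$.
\end{theorem}

The substitute for \eqref{eq:rep} is a coercivity inequality for multipliers with one zero and one pole, proved in Section~\ref{sec:ineq}. It is arranged to be harmonic in each of these two points, so that both can be moved to $\T$. There it reduces to the convexity of integral means in a strip. Theorem~\ref{th:kernel} is deduced in Section~\ref{sec:kernel}.

By \eqref{eq:size}, $P_\om$ is defined on $L^1_\om$, and the weighted inequalities below are understood for functions in this space.

\begin{theorem}\label{th:BB}
Let $0\le\alpha<1$ and $1<p<\infty$, and let $\om\in\LL_\alpha$ be reproducing. For a measurable $v:\D\to(0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $P_\om$ is bounded on $L^p_\om(v)$;
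\item[\rm(ii)] $P_\om$ is bounded from $L^p_\om(v)$ to $L^{p,\infty}_\om(v)$;
\item[\rm(iii)] $v\in B_{p,\om}$.
\end{enumerate}
The norm in {\rm(i)} is at most $C(p,\alpha)B_{p,\om}(v)^{\max\{1,\frac1{p-1}\}}$. For $v=1$ it is at most $C(\alpha)pp'$.
\end{theorem}

\begin{theorem}\label{th:weak}
Let $0\le\alpha<1$, let $\om\in\LL_\alpha$ be reproducing, and let $v:\D\to(0,\infty)$ be measurable. Then $P_\om$ is bounded from $L^1_\om(v)$ to $L^{1,\infty}_\om(v)$ if and only if $v\in B_{1,\om}$.
\end{theorem}

In contrast to \cite{BB,PRW,DHWW}, the kernel cannot be replaced here by its modulus. Indeed,
$$\om(z)=\int_0^1s(1-|z|^2)^{s-1}\,ds\asymp\frac1{1-|z|}\left(\log\frac e{1-|z|}\right)^{-2}$$
is a reproducing weight in $\LL_0$, and \eqref{eq:size} gives $\|B^\om_z\|_{L^1_\om}\asymp\log\frac e{1-|z|}\notin L^1_\om$. Cancellation must therefore be used in the proofs, which are given in Section~\ref{sec:BB}.

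The reproducing property is only a normalization. Let $\nu\in\LL_\alpha$ be arbitrary, possibly non-integrable. Denote by $K^\nu_a$ the kernel of the whole space $A^2_\nu$, and by $\Pi_\nu$ the orthogonal projection of $L^2_\nu$ onto it.

\begin{corollary}\label{co:general}
Let $0\le\alpha<1$, $\nu\in\LL_\alpha$ and $A^2_\nu\ne\{0\}$. Put $G=K^\nu_0/\|K^\nu_0\|_{A^2_\nu}$ and $\om=|G|^2\nu$. Then $G$ has no zeros, and
$$|K^\nu_a(z)|\asymp\frac{|G(a)G(z)|}{\om(S(a,z))},\quad a,z\in\D.$$
For $1<p<\infty$, the projection $\Pi_\nu$ extends from $L^2_\nu\cap L^p_\nu(v)$ to a bounded operator on $L^p_\nu(v)$ if and only if $|G|^{p-2}v\in B_{p,\om}$.
\end{corollary}

If $\nu=|\psi'|^2$ for a conformal map $\psi$ and $v=1$, this is Bekoll\'e's criterion \cite{B86} for the Bergman projection of $\psi(\D)$.

The last main result concerns the classical spaces. A closed subspace $\M$ of $A^p_\nu$ is invariant if $z\M\subset\M$, and its index is $\dim\M/z\M$. The non-zero subspaces determined by a zero set, or generated by one function, have index one. In $H^p$, $1<p<\infty$, invariant subspaces are complemented by the theorems of Beurling and M.~Riesz. The corresponding question for Bergman spaces was studied by Korenblum and Zhu \cite{KZ} for special subspaces. As far as we know, it has remained open for general zero sets.

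\begin{theorem}\label{th:compl}
Let $0\le\alpha<1$, $1<p<\infty$ and $\nu\in\LL_\alpha$. Every invariant subspace of index one in $A^p_\nu$ is the range of a projection on $L^p_\nu$ of norm at most $C(\alpha)pp'$. In particular, every such subspace of $A^p_\beta$, $-1<\beta<1$, is complemented.
\end{theorem}

Consequently, for every zero set $Z$ of $A^p$, an interpolant of almost minimal norm can be chosen to depend linearly on the data on $Z$, with a constant independent of $Z$. Corollary~\ref{co:general} and Theorem~\ref{th:compl} are proved in Section~\ref{sec:compl}.

In Section~\ref{sec:sharp} we show that Theorem~\ref{th:kernel} fails for $\alpha=1$, and that Theorems~\ref{th:kernel}--\ref{th:weak} fail for every $\alpha>1$. We do not decide Theorems~\ref{th:BB} and~\ref{th:weak} for $\alpha=1$, and subspaces of higher index are not considered.

\section{Integral inequalities for logarithmically subharmonic weights}\label{sec:ineq}

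For $b\in\D$, write
$$\vp_b(z)=\frac{b-z}{1-\ol bz},\qquad e_b(z)=\frac{1-|b|^2}{1-\ol bz},$$
so that $e_b(b)=1$ and $|e_b|\le2$. We shall use the following elementary facts.
\begin{itemize}
\item[(1)] The classes $\LL_\alpha$ increase with $\alpha$. If $u\in\LL_\alpha$, $s>0$ and $f\not\equiv0$ is analytic, then $|f|^su$ and $(u\circ\vp_b)|\vp_b'|^2$ belong to $\LL_\alpha$.
\item[(2)] With absolute constants,
\begin{equation}\label{eq:means}
\int_\D\frac u{|\vp_b|}\,dA\lesssim\int_\D u\,dA\lesssim\int_{\{|\vp_b|>1/2\}}u\,dA,\quad u\in\LL_1.
\end{equation}
By (1) it is enough to take $b=0$, and then \eqref{eq:means} holds because the circular means of $u(z)/(1-|z|^2)$ increase.
\item[(3)] For $\nu\in\LL_\alpha$, point evaluations on $A^p_\nu$ are locally uniformly bounded. This follows from Jensen's inequality, since $\log\nu$ is locally integrable.
\item[(4)] Each integrable $u\in\LL_\alpha$ is the $L^1$-limit of a locally uniformly bounded sequence of functions $(1-|z|^2)^\alpha u_0$, where $\log u_0$ is smooth and subharmonic near $\ol\D$. To see this, dilate $u(z)/(1-|z|^2)^\alpha$, control the tails by the monotonicity of the means, and mollify the logarithm.
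\end{itemize}
By dominated convergence, invariant subspaces are stable under multiplication by $H^\infty$. If $\om\in\LL_1$ is integrable, then $f\mapsto(f-f(b))/(z-b)$ is bounded on $A^p_\om$ by (2) and (3). This map therefore preserves $\PP^p_\om$, which has index one.

The next lemma is the main step of the paper.

\begin{lemma}\label{le:key}
Let $0\le\alpha<\e<1$, $\nu\in\LL_\alpha$ and $a,b\in\D$. If $f\in A^2_\nu$, $f(b)=0$ and $h=f/(z-b)$, then
$$\int_\D|h|^2\frac{|1-\ol az|^{2+\e}}{|1-\ol bz|^\e}\,\nu\,dA\le C\left|\left\langle(z-a)\frac{(1-\ol az)^{1+\e}}{(1-\ol bz)^{1+\e}}\,h,\,f\right\rangle_{L^2_\nu}\right|,$$
where $C=\frac{2+\alpha+\e}{(\e-\alpha)\cos(\pi\e/2)}$.
\end{lemma}

\begin{proof}
For $a,b\in\ol\D$ and $z\in\D$, put
$$Y=\frac{1-a\ol b}{(1-a\ol z)(1-\ol bz)},\qquad X=(1-|z|^2)Y.$$
Then
\begin{equation}\label{eq:X}
1-X=\frac{(z-a)(\ol z-\ol b)}{(1-a\ol z)(1-\ol bz)}.
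\end{equation}
Hence $|1-X|\le1$, and so $\re Y>0$ unless $a=b\in\T$, in which case $Y=0$. Let $Y^\e$ be the principal power, and let $\kappa=\frac{2+2\alpha}{2+\alpha+\e}<1$. We claim that
\begin{equation}\label{eq:claim}
J(a,b)=\re\int_\D(\kappa-X)Y^\e u\,dA\ge0,\quad a,b\in\D,
\end{equation}
for every integrable $u\in\LL_\alpha$.

We may assume that $u=(1-|z|^2)^\alpha u_0$ is as in (4). The integrand is analytic in $a$ and in $\ol b$, and it is dominated by a constant times $(1-|z|)^{\alpha-\e}$. Thus $J$ is continuous on $\ol\D\times\ol\D$ and harmonic in each variable. By the minimum principle it suffices to consider $a,b\in\T$, and we may take $a\ne b$.

In this case
$$W(z)=|1-\ol az|^2Y=(1-a\ol b)\frac{1-\ol az}{1-\ol bz}$$
is a M\"obius map with $\re W>0$ on $\D$, $W(a)=0$ and $W(b)=\infty$. It therefore maps $\D$ onto the right half-plane. Let $z=\Phi(t+i\theta)$, $|\theta|<\pi/2$, be the inverse of $\log W$. Since $|W'/W|=|Y|$, we have
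$$Y=\frac{e^{i\theta}}{|\Phi'|},\qquad 1-|z|^2=2|\Phi'|\cos\theta,\qquad X=2e^{i\theta}\cos\theta.$$
It follows that
$$J(a,b)=\frac{2^\alpha}\pi\int_{-\pi/2}^{\pi/2}m(\theta)\bigl(\kappa\cos\e\theta-2\cos\theta\cos(1+\e)\theta\bigr)\cos^\alpha\theta\,d\theta,$$
where
$$m(\theta)=\int_\R u_0(\Phi(t+i\theta))\,|\Phi'(t+i\theta)|^{2+\alpha-\e}\,dt.$$
The last integrand is subharmonic in the strip and is $O(e^{-|t|})$, uniformly in $\theta$. Hence $m$ is a bounded subharmonic function of $t+i\theta$ which does not depend on $t$, and so it is convex. In particular, $m_1(\theta)=m(\theta)+m(-\theta)$ is non-decreasing on $[0,\pi/2)$.

The function $H(\theta)=\cos^{1+\alpha}\theta\,\sin(1+\e)\theta$ is non-negative on $[0,\pi/2]$ and vanishes at both endpoints. Its derivative is
$$H'(\theta)=\bigl((2+\alpha+\e)\cos\theta\cos(1+\e)\theta-(1+\alpha)\cos\e\theta\bigr)\cos^\alpha\theta.$$
Thus $J(a,b)$ is a positive multiple of
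$$-\int_0^{\pi/2}m_1H'\,d\theta=\int_0^{\pi/2}H\,dm_1\ge0,$$
which proves \eqref{eq:claim}.

Since $\re Y^\e\ge\cos(\pi\e/2)|Y|^\e$, \eqref{eq:claim} implies
$$\left|\int_\D(1-X)Y^\e u\,dA\right|\ge(1-\kappa)\cos\frac{\pi\e}2\int_\D|Y|^\e u\,dA.$$
Take $u=|h|^2|1-\ol az|^{2+2\e}\nu$, use \eqref{eq:X}, and cancel $|1-a\ol b|^\e$.
\end{proof}

We also need an inequality in which the pole is not compensated by a zero of the integrand. As in \cite{H91,DKSS}, it comes from Green's formula and a positive potential.

\begin{lemma}\label{le:pole}
If $u\in\LL_1$ is integrable and $b\in\D$, then
$$(1-|b|^2)\re\int_\D\frac{z\,e_b(z)^2}{z-b}\,u(z)\,dA(z)\ge\frac1{32}\int_\D|e_b|^6u\,dA.$$
\end{lemma}

\begin{proof}
Substitute $z=\vp_b(w)$, write $x=1-|w|^2$, and define $u_0$ by $xu_0=(u\circ\vp_b)|\vp_b'|^2|1-\ol bw|^4$. The assertion becomes
\begin{equation}\label{eq:pole}
\re\int_\D\frac{w-b}{w(1-b\ol w)^2}\,xu_0\,dA\ge\frac1{32}\int_\D|1-\ol bw|^2xu_0\,dA.
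\end{equation}
It suffices to prove \eqref{eq:pole} for all $b$ and each fixed $u_0$ as in (4). Both sides are then continuous in $b\in\ol\D$, the left one is harmonic, and the right one is subharmonic. We may therefore take $b\in\T$ and, after a rotation, $b=-1$. With the subharmonic function $s=|1+w|^2u_0$, we have to show that
\begin{equation}\label{eq:pole2}
\re\int_\D\frac{xs}{w(1+\ol w)^3}\,dA\ge\frac1{32}\int_\D xs\,dA.
\end{equation}

Let $\Delta=\partial\ol\partial$, so that $\Delta\log|w|^2=\delta_0$. Put
$$U=\log\frac1{|w|^2}-x=\sum_{n\ge2}\frac{x^n}n,\qquad U_1=U-\frac{x^2}2,$$
$$\psi=\re\left(\frac U{(1+\ol w)^2}+\frac x{1+\ol w}\right)+\log|w|.$$
The $\partial$-derivative of the expression in parentheses is $-(w^{-1}+\ol w^2)(1+\ol w)^{-2}$. Hence
$$\Delta\psi=2\re\frac x{w(1+\ol w)^3}-\frac12\delta_0,\qquad\text{while}\qquad\Delta U_1=2x-\delta_0.$$
The identity $2\re\frac1{1+w}=1+\frac x{|1+w|^2}$ gives
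$$\psi=\frac{x^2U}{2|1+w|^4}+\frac V{|1+w|^2},\qquad V=\frac{x^2}2-(1-x)U=\sum_{n\ge3}\frac{x^n}{n(n-1)}.$$
Comparing coefficients, we get $\psi\ge\frac1{32}x^2U+\frac14V\ge\frac1{32}U_1$. Thus $\chi=\psi-\frac1{32}U_1\ge0$.

Near $\T$ we have $|\chi|+x|\nabla\chi|\lesssim x^2|1+w|^{-2}$, whereas $s=O(|1+w|^2)$ and $|\nabla s|=O(|1+w|)$. The boundary terms in Green's formula on $\{|w|<r\}$ are therefore $O(1-r)$, and
$$0\le\int_\D\chi\Delta s\,dA=2\re\int_\D\frac{xs}{w(1+\ol w)^3}\,dA-\frac1{16}\int_\D xs\,dA-\frac{15}{32}s(0).$$
This proves \eqref{eq:pole2}.
\end{proof}

\section{Pointwise estimates for the Bergman kernel}\label{sec:kernel}

Let $\om\in\LL_1$ be reproducing, and put $\widetilde\om(b)=\int_\D|e_b|^6\om\,dA$. Let $f$ be meromorphic in $\D$ and finite at $b$, and assume that $|f|\om$ agrees almost everywhere with an integrable member of $\LL_1$. Suppose that
\begin{equation}\label{eq:orth}
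\int_\D\frac{z(f(z)-f(b))}{z-b}\,e_b^n\,\om\,dA=0
\end{equation}
for some integer $n\ge2$. This is automatic when $f$ is a polynomial. Since $z(e_b^n-e_b^2)/(z-b)$ is bounded, analytic and zero at the origin, \eqref{eq:orth} says that
$$f(b)\int_\D\frac{ze_b^2}{z-b}\,\om\,dA=\int_\D\frac{zfe_b^n}{z-b}\,\om\,dA.$$
Lemma~\ref{le:pole} and \eqref{eq:means} then yield an absolute constant $C_0$ such that
\begin{equation}\label{eq:point}
|f(b)|\,\widetilde\om(b)\le32\int_\D\frac{|f||e_b|^{n+1}}{|\vp_b|}\,\om\,dA\le C_0\int_\D|f||e_b|^{n+1}\om\,dA.
\end{equation}

For $\lambda>1$, let $\lambda I$ be the arc concentric with $I$ of length $\min\{\lambda|I|,1\}$. Let $I_b$ be the arc of length $1-|b|$ centered at $b/|b|$, with $I_0=\T$, and put $S_b=S(I_b)$.

\begin{lemma}\label{le:doubling}
Let $\om\in\LL_1$ be reproducing. Then, with absolute constants,
$$\om(S(3I))\lesssim\om(S(I)),\qquad\om(S_b)\asymp\widetilde\om(b)\asymp\frac1{B^\om_b(b)}.$$
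\end{lemma}

\begin{proof}
Let $E_b=\{|e_b|>1/(2C_0)\}$. By \eqref{eq:point} with $f=1$ and $n=6$,
$$\widetilde\om(b)\le\tfrac12\widetilde\om(b)+2^7C_0\,\om(E_b).$$
Given an arc $I$ with midpoint $\xi$, put $c=(1-\eta|I|)\xi$. For a small absolute constant $\eta>0$ we have $E_c\subset S(I)$. Also $|e_c|\gtrsim1$ on $S(3I)$, and hence
$$\om(S(3I))\lesssim\widetilde\om(c)\lesssim\om(E_c)\le\om(S(I)).$$
If $I=I_b$, then $|e_c|\asymp|e_b|$, so $\widetilde\om(b)\asymp\om(S_b)$.

For a polynomial $f$, \eqref{eq:point} with $n=2$ and the Cauchy--Schwarz inequality give $|f(b)|^2\widetilde\om(b)\lesssim\|f\|^2_{L^2_\om}$. Thus $B^\om_b(b)\lesssim1/\widetilde\om(b)$. The function $e_b^3$ gives the reverse inequality.
\end{proof}

Let $\mathcal D$ be the family of Carleson squares over the half-open dyadic arcs, including $\D=S(\T)$, and let $\mathcal D'$ be its rotation by $2\pi/3$. Every Carleson square lies in a member of $\mathcal D\cup\mathcal D'$ whose side is at most six times longer \cite{Mei}. For any finite measure, the maximal operator over $\mathcal D$ or $\mathcal D'$ is of weak type $(1,1)$ with constant one, and has $L^p$-norm at most $p'$. By Lemma~\ref{le:doubling}, $M_\om$ is therefore of weak type $(1,1)$ and bounded on $L^p_\om$ for $p>1$, uniformly in $\om$.

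The next lemma allows us to normalize weights. For $\nu=1$ it is contained in the work of Aleman, Richter and Sundberg \cite{ARS} if $p=2$ or $\M$ is singly generated; see also Shimorin \cite{S01} for weighted Hilbert spaces. We give a proof in the form we need.

\begin{lemma}\label{le:normal}
Let $0\le\alpha\le1$, $1<p<\infty$ and $\nu\in\LL_\alpha$. Let $\M\subset A^p_\nu$ be an invariant subspace of index one without a common zero at the origin, and let $G$ maximize $\re G(0)$ in the unit ball of $\M$. Then $\om=|G|^p\nu$ is a reproducing weight in $\LL_\alpha$, and $\M=G\PP^p_\om$.
\end{lemma}

\begin{proof}
The function $G$ exists by weak compactness, and the first variation gives
\begin{equation}\label{eq:var}
\int_\D\frac FG\,\om\,dA=\frac{F(0)}{G(0)},\quad F\in\M.
\end{equation}
Hence $\om$ is reproducing. Clearly $\om\in\LL_\alpha$ and $G\PP^p_\om\subset\M$.

By \eqref{eq:means}, multiplication by $z-b$ is bounded below on $\M$ for each $b\in\D$. The continuity of the semi-Fredholm index shows that $\dim\M/(z-b)\M=1$. Let $0\ne F\in\M$ and $f=F/G$. If $G(b)\ne0$, it follows that $F-f(b)G\in(z-b)\M$. Applying \eqref{eq:var} to $ze_b^n(F-f(b)G)/(z-b)$, we obtain \eqref{eq:orth} for all $n$. Moreover, $|f|\om=|F||G|^{p-1}\nu$ is an integrable member of $\LL_1$. Thus \eqref{eq:point} holds off the zeros of $G$. In particular, $f$ has no poles, and \eqref{eq:point} holds everywhere by continuity.

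Fix $n$ so that $3^n$ exceeds the doubling constant in Lemma~\ref{le:doubling}. Since $|e_b|\lesssim3^{-j}$ outside $S(3^jI_b)$,
$$|f(b)|\lesssim\frac1{\om(S_b)}\sum_{j\ge0}3^{-j(n+1)}\int_{S(3^jI_b)}|f|\om\,dA\lesssim\inf_{S_b}M_\om(f).$$
As $z\in S_{rz}$, we get $|f(rz)|\lesssim M_\om(f)(z)$ for $0<r<1$. By dominated convergence the dilations of $f$ tend to $f$ in $L^p_\om$, so $f\in\PP^p_\om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
Write $B_a=B^\om_a$, and note that $B_0\equiv1$. Norms and inner products are those of $L^2_\om$. Choose $\alpha<\eta<\e<1$ with $\e-\eta=2\delta$.

We begin with the growth of $B_b(b)$. Let $g$ be a polynomial, and apply Lemma~\ref{le:key} to $f=g-g(b)$, with $a=0$ and the exponent $\eta$. The first function in the inner product vanishes at the origin, so $f$ may be replaced by $g$ in the second place. The Cauchy--Schwarz inequality gives
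$$\int_\D\frac{|h|^2\om}{|1-\ol bz|^\eta}\,dA\lesssim\int_\D\frac{|g|^2\om}{|1-\ol bz|^{2+\eta}}\,dA\le\frac{\|g\|^2}{(1-|b|)^{2+\eta}}.$$
Since $|g(b)|\le\|g\|+2\|h\|$, we conclude that
\begin{equation}\label{eq:growth}
B_b(b)\lesssim(1-|b|)^{-2-\eta}.
\end{equation}

Next apply Lemma~\ref{le:key} to $f=B_a-B_a(b)$, with the exponent $\e$. The first function $F$ in the inner product belongs to $\PP^2_\om$ and vanishes at $a$. Therefore
$$\langle F,f\rangle=F(a)-\ol{B_a(b)}F(0)=a\,\ol{B_a(b)}\,h(0).$$
For $g=h(1-\ol az)^{1+\e/2}(1-\ol bz)^{-\e/2}\in\PP^2_\om$, the lemma thus gives $\|g\|^2\lesssim|B_a(b)||g(0)|$. As $|g(0)|\le\|g\|$, we obtain
$$\|g\|\lesssim|B_a(b)|.$$
In particular $B_a(b)\ne0$, for otherwise $B_a\equiv0$, contrary to $B_a(0)=1$. Now $h(b)=B_a'(b)$ and $|g(b)|\le\|g\|B_b(b)^{1/2}$, so \eqref{eq:growth} yields
\begin{equation}\label{eq:origin}
(1-|b|^2)\left|\frac{B_a'(b)}{B_a(b)}\right|\lesssim\frac{(1-|b|^2)^\delta}{|1-\ol ab|^2},\quad a,b\in\D.
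\end{equation}

This estimate is uniform over all reproducing weights in $\LL_\alpha$, and we improve it by moving the origin. Let $d\in\D$ and $\nu=(\om\circ\vp_d)|\vp_d'|^2$. Composition with $\vp_d$ maps $\PP^2_\om$ unitarily onto $\PP^2_\nu$, and the extremal function of the latter space is $G=B_d(d)^{-1/2}B_d\circ\vp_d$. By Lemma~\ref{le:normal}, $\om_d=|G|^2\nu\in\LL_\alpha$ is reproducing and $\PP^2_\nu=G\PP^2_{\om_d}$. Hence
$$B^{\om_d}_{\vp_d(a)}(\vp_d(z))=\frac{B_d(d)B_a(z)}{B_a(d)B_d(z)},$$
and \eqref{eq:origin} for $\om_d$ reads
\begin{equation}\label{eq:moved}
(1-|z|^2)\left|\frac{B_a'(z)}{B_a(z)}-\frac{B_d'(z)}{B_d(z)}\right|\lesssim(1-|\vp_d(z)|^2)^\delta\left|\frac{(1-\ol ad)(1-\ol dz)}{(1-|d|^2)(1-\ol az)}\right|^2.
\end{equation}

Given $a,z\in\D$, put $t=|1-\ol az|$ and $d=(1-t/2)z$. The numbers $1-|d|$, $|1-\ol ad|$ and $|1-\ol dz|$ all lie in $[t/2,5t/2]$. The right-hand side of \eqref{eq:moved} is therefore comparable to $((1-|z|)/t)^\delta$. The same is true when $a$ is replaced by $0$ and $d$ is kept fixed. Since $B_0'=0$, these two estimates together give \eqref{eq:grad}.

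To prove \eqref{eq:size}, we integrate \eqref{eq:grad}. Two points $w,w'$ of a Carleson square $S(I)$ can be joined in $S(I)$ by two radial segments and an arc of the circle of radius $1-|I|$. Hence
\begin{equation}\label{eq:osc}
|\log B_\zeta(w)-\log B_\zeta(w')|\lesssim\left(\frac{|I|}{\inf_{y\in S(I)}|1-\ol\zeta y|}\right)^\delta,\quad\zeta\in\D.
\end{equation}
Keep $t$ and $d$ as above. On the radial segment $[d,z]$ we have $|1-\ol aw|\ge t/2$ and $1-|w|\lesssim t$, so \eqref{eq:grad} gives $|B_a(z)|\asymp|B_a(d)|=|B_d(a)|$. The points $a$ and $d$ lie in a Carleson square of side comparable to $t$, and $|1-\ol dy|\ge t/2$ on $\D$. Thus $|B_d(a)|\asymp B_d(d)$ by \eqref{eq:osc}. Finally, Lemma~\ref{le:doubling} shows that $1/B_d(d)\asymp\om(S_d)\asymp\om(S(a,z))$.
\end{proof}

\section{The Bekoll\'e--Bonami theorem and the weak type $(1,1)$ inequality}\label{sec:BB}

In this section $\om\in\LL_\alpha$ is reproducing, $0\le\alpha<1$ and $\delta=\frac{1-\alpha}4$. For $Q=S(I)$, put $Q^*=S(3I)$ and $T_Q=\{z\in Q:|z|<1-|I|/2\}$. A dyadic square $Q$ is the disjoint union of $T_Q$ and its two children. By \eqref{eq:osc},
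\begin{equation}\label{eq:holder}
|B^\om_\zeta(z)-B^\om_\zeta(z')|\lesssim\left(\frac{|I|}{|1-\ol\zeta z|}\right)^\delta|B^\om_\zeta(z)|,\quad z,z'\in Q,\quad\zeta\notin Q^*.
\end{equation}
By \eqref{eq:size} and Lemma~\ref{le:doubling}, the right-hand side is at most a constant times $3^{-j\delta}/\om(S(3^{j+1}I))$ when $\zeta\in S(3^{j+1}I)\setminus S(3^jI)$. Summation gives
\begin{equation}\label{eq:horm}
\int_{\D\setminus Q^*}|B^\om_\zeta(z)-B^\om_\zeta(z')||g(\zeta)|\om(\zeta)\,dA(\zeta)\lesssim\inf_QM_\om(g),\quad z,z'\in Q.
\end{equation}
We also have
\begin{equation}\label{eq:top}
|B^\om_\zeta(z)|\lesssim\frac1{\om(Q^*)},\quad z\in T_Q,\quad\zeta\in\D.
\end{equation}
Since $B^\om_\zeta(z)=\ol{B^\om_z(\zeta)}$, these estimates apply in either variable.

Averages over Carleson squares do not control a function pointwise, and $\om(T_Q)$ may be much smaller than $\om(Q)$. In the Calder\'on--Zygmund decomposition we therefore spread the mass of each good set $T_Q$ over all of $Q$.

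\begin{lemma}\label{le:CZ}
Let $v\in B_{1,\om}$, and assume that $P_\om$ is bounded on $L^2_\om(v)$. Then $P_\om$ is bounded from $L^1_\om(v)$ to $L^{1,\infty}_\om(v)$. In particular, this holds for $v=1$, with a constant depending only on $\alpha$.
\end{lemma}

\begin{proof}
Put $d\mu=v\om\,dA$. The hypothesis and Lemma~\ref{le:doubling} give $\mu(Q^*)\lesssim\om(Q)\essinf_Qv\le\mu(Q)$. It is enough to consider $f\ge0$ and $\lambda>\mu(\D)^{-1}\int f\,d\mu$.

Let $\mathcal B$ consist of the maximal $Q\in\mathcal D$ with $\int_Qf\,d\mu>\lambda\mu(Q)$, and let $\mathcal G$ consist of the dyadic squares contained in no member of $\mathcal B$. Then $\int_Qf\,d\mu\lesssim\lambda\mu(Q)$ for $Q\in\mathcal B\cup\mathcal G$. The sums below run over this family. Put $f_Q=f1_Q$ for $Q\in\mathcal B$ and $f_Q=f1_{T_Q}$ for $Q\in\mathcal G$, and let
$$c_Q=\langle f_Q\rangle_Q,\qquad g=\sum_Qc_Q1_Q,\qquad b_Q=f_Q-c_Q1_Q.$$
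Then $f=\sum f_Q=g+\sum b_Q$ in $L^1_\om$, and $c_Q\mu(Q)\lesssim\int f_Q\,d\mu$. Consequently,
$$\int g^2d\mu\le2\sum_Qc_Q\sum_{R\subset Q}c_R\mu(R)\lesssim\sum_Qc_Q\int_Qf\,d\mu\lesssim\lambda\sum_Qc_Q\mu(Q)\lesssim\lambda\int f\,d\mu.$$

Each $b_Q$ is supported on $Q$ and has $\om$-mean zero, so \eqref{eq:horm} yields
$$\int_{\D\setminus Q^*}|P_\om(b_Q)|\,d\mu\lesssim\|b_Q\|_{L^1_\om}\inf_QM_\om(v)\lesssim\int f_Q\,d\mu.$$
If $Q\in\mathcal G$, then $|P_\om(f_Q)|\lesssim c_Q$ by \eqref{eq:top}, and $\int_{Q^*}|P_\om(1_Q)|\,d\mu\lesssim\mu(Q)$ by the $L^2$-bound. The last display then holds with the integral taken over all of $\D$.

The set $\Omega=\bigcup_{Q\in\mathcal B}Q^*$ satisfies $\mu(\Omega)\lesssim\lambda^{-1}\int f\,d\mu$. Altogether,
$$\mu(\{|P_\om(f)|>\lambda\})\lesssim\mu(\Omega)+\frac1{\lambda^2}\int g^2d\mu+\frac1\lambda\sum_Q\int_{\D\setminus\Omega}|P_\om(b_Q)|\,d\mu\lesssim\frac1\lambda\int f\,d\mu.\qedhere$$
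\end{proof}

The next lemma adapts the method of Lerner \cite{L} and Lerner and Ombrosi \cite{LO} to Carleson squares.

\begin{lemma}\label{le:sparse}
For each $f\in L^1_\om$ there are a family $\mathcal S\subset\mathcal D$ and pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, such that $\om(E_Q)\ge\om(Q)/2$ and
$$|P_\om(f)|\le C(\alpha)\sum_{Q\in\mathcal S}\langle|f|\rangle_{Q^*}1_Q.$$
\end{lemma}

\begin{proof}
We show that each $R\in\mathcal D$ contains disjoint dyadic squares $Q_j$ with $\sum_j\om(Q_j)\le\om(R)/2$ and
\begin{equation}\label{eq:rec}
|P_\om(f1_{R^*})|1_R\le C\langle|f|\rangle_{R^*}1_R+\sum_j|P_\om(f1_{Q_j^*})|1_{Q_j}.
\end{equation}
The lemma then follows by iteration from $R=\D$, with $E_R=R\setminus\bigcup_jQ_j$, since each point lies in only finitely many dyadic squares.

We may assume that $\lambda=\langle|f|\rangle_{R^*}>0$. Let $D$ be the doubling constant in Lemma~\ref{le:doubling}. By the weak type bounds for $P_\om$ and $M_\om$, there is $A=A(\alpha)$ such that
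$$E=\{z\in R:|P_\om(f1_{R^*})(z)|+M_\om(f1_{R^*})(z)>A\lambda\}$$
satisfies $\om(E)\le\om(R)/(8D)$. Let $Q_j$ be the maximal dyadic squares in $R$ with $\om(E\cap Q_j)>\om(Q_j)/(4D)$. Then $\sum_j\om(Q_j)\le\om(R)/2$.

Let $Q\subset R$ be either one of the $Q_j$, or a dyadic square contained in none of them. In both cases $\om(E\cap Q)\le\om(Q)/4$, and so
$$\langle|f|\rangle_{Q^*}\le\inf_QM_\om(f1_{R^*})\le A\lambda.$$
By Lemma~\ref{le:CZ} there is $z'\in Q\setminus E$ with $|P_\om(f1_{Q^*})(z')|\lesssim\lambda$. Hence $|P_\om(f1_{R^*\setminus Q^*})|\lesssim\lambda$ at $z'$, and then on all of $Q$ by \eqref{eq:horm}. This gives \eqref{eq:rec} on each $Q_j$. Any other point of $R$ lies in $T_Q$ for a square $Q$ of the second kind, and there $|P_\om(f1_{Q^*})|\lesssim\lambda$ by \eqref{eq:top}.
\end{proof}

For the necessity we use separated squares, as in \cite{B82,PRW}.

\begin{proposition}\label{pr:nec}
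Let $1\le p<\infty$. If $\|P_\om(f)\|_{L^{p,\infty}_\om(v)}\le C\|f\|_{L^p_\om(v)}$ for all bounded $f\in L^p_\om(v)$, then $v\in B_{p,\om}$.
\end{proposition}

\begin{proof}
Put $d\mu=v\om\,dA$, and allow the constants to depend on $v$ and $\om$. By \eqref{eq:grad} and $B^\om_\zeta(0)=1$, there is a disc $D_0$ centered at the origin such that $|B^\om_\zeta(z)-1|\le1/2$ whenever $z$ or $\zeta$ lies in $D_0$. Take a set $E\subset D_0$ of positive measure on which $v$ is bounded. Then $|P_\om(1_E)|\ge\om(E)/2$ on $\D$, so $\mu(\D)<\infty$.

We claim that
\begin{equation}\label{eq:test}
\mu(S)\langle f\rangle_S^p\lesssim\int_Sf^p\,d\mu
\end{equation}
for all bounded $f\ge0$ and all $S=S(I)$. Since $|P_\om(f1_S)|\ge\om(S)\langle f\rangle_S/2$ on $D_0$, this holds when $|I|$ is bounded below.

Let now $|I|\le1/(2L)$, and let $S'$ be the rotation of $S$ by $2\pi L|I|$. Fix $\zeta_0\in S$. If $L=L(\alpha)$ is large, \eqref{eq:holder} and \eqref{eq:size} give
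$$|B^\om_\zeta(z)-B^\om_{\zeta_0}(z)|\le\tfrac12|B^\om_{\zeta_0}(z)|\asymp\frac1{\om(S)},\quad\zeta\in S,\quad z\in S'.$$
Thus $|P_\om(f1_S)|\gtrsim\langle f\rangle_S$ on $S'$, and $\mu(S')\langle f\rangle_S^p\lesssim\int_Sf^p\,d\mu$. Interchanging $S$ and $S'$ and taking $f=1$, we get $\mu(S)\lesssim\mu(S')$. This proves \eqref{eq:test}.

If $p>1$, take $f=\min\{v^{1-p'},n\}$ in \eqref{eq:test}, use $f^pv\le f$, and let $n\to\infty$. If $p=1$, take the indicator of $\{v<\essinf_Sv+1/n\}$ to get $\langle v\rangle_S\lesssim\essinf_Sv$. Applied to the countable family $\mathcal D\cup\mathcal D'$, this shows that $M_\om(v)\lesssim v$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BB}]
By Proposition~\ref{pr:nec}, only the norm estimates remain. We follow Moen \cite{Mo}. Put $\sigma=v^{1-p'}$, $d\mu=v\om\,dA$ and $d\tau=\sigma\om\,dA$. Let $f\in L^p(\tau)$ and $0\le g\in L^{p'}(\mu)$, and apply Lemma~\ref{le:sparse} to $f\sigma$. For $Q\in\mathcal S$, choose $\widehat Q\in\mathcal D\cup\mathcal D'$ with $Q^*\subset\widehat Q$ and $\om(\widehat Q)\lesssim\om(Q)$. Let $N_\tau$ and $N_\mu$ be the maximal operators over $\mathcal D\cup\mathcal D'$ for the two measures. Then
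\begin{equation}\label{eq:form}
\int_\D|P_\om(f\sigma)|g\,d\mu\lesssim\sum_{Q\in\mathcal S}\frac{\tau(\widehat Q)\mu(\widehat Q)}{\om(\widehat Q)}\,\inf_QN_\tau(f)\,\inf_QN_\mu(g).
\end{equation}
Fix $Q$, and put
$$x=\frac{\mu(\widehat Q)}{\mu(E_Q)}\ge1,\qquad y=\frac{\tau(\widehat Q)}{\tau(E_Q)}\ge1,\qquad\beta=\frac{\mu(\widehat Q)^{1/p}\tau(\widehat Q)^{1/p'}}{\om(\widehat Q)}\le B_{p,\om}(v)^{1/p}.$$
H\"older's inequality gives $\om(\widehat Q)\lesssim\om(E_Q)\le\mu(E_Q)^{1/p}\tau(E_Q)^{1/p'}$, that is, $x^{1/p}y^{1/p'}\lesssim\beta$. Also $x^{1/p'}y^{1/p}\le(x^{1/p}y^{1/p'})^{\max\{p,p'\}-1}$. Therefore
$$\frac{\tau(\widehat Q)\mu(\widehat Q)}{\om(\widehat Q)}=\beta x^{1/p'}y^{1/p}\tau(E_Q)^{1/p}\mu(E_Q)^{1/p'}\lesssim\beta^{\max\{p,p'\}}\tau(E_Q)^{1/p}\mu(E_Q)^{1/p'}.$$
The sets $E_Q$ are disjoint, so \eqref{eq:form} is at most a constant times
$$B_{p,\om}(v)^{\max\{1,\frac1{p-1}\}}\|N_\tau(f)\|_{L^p(\tau)}\|N_\mu(g)\|_{L^{p'}(\mu)}.$$
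The two maximal operators have norms at most $2p'$ and $2p$, and $\|f\sigma\|_{L^p(\mu)}=\|f\|_{L^p(\tau)}$. This proves the first estimate. If $v=1$, the coefficient in \eqref{eq:form} is $\om(\widehat Q)\lesssim\om(E_Q)$, with a constant independent of $p$, and the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
The necessity is contained in Proposition~\ref{pr:nec}. Since $B_{1,\om}\subset B_{2,\om}$, the sufficiency follows from Theorem~\ref{th:BB} and Lemma~\ref{le:CZ}.
\end{proof}

\section{General weights and complemented invariant subspaces}\label{sec:compl}

\begin{proof}[Proof of Corollary~\ref{co:general}]
Zeros can be divided out in $A^2_\nu$, so this space has index one and no common zeros. Its extremal function is $G$, and Lemma~\ref{le:normal} gives $A^2_\nu=G\PP^2_\om$. Hence $G$ has no zeros, and
\begin{equation}\label{eq:transfer}
K^\nu_a(z)=\ol{G(a)}G(z)B^\om_a(z),\qquad\Pi_\nu(f)=GP_\om(f/G).
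\end{equation}
The map $f\mapsto f/G$ is an isometry of $L^2_\nu$ onto $L^2_\om$, and of $L^p_\nu(v)$ onto $L^p_\om(|G|^{p-2}v)$. It remains to apply Theorems~\ref{th:kernel} and~\ref{th:BB} and Proposition~\ref{pr:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compl}]
If the subspace $\M$ has a common zero of order $j$ at the origin, replace $\M$ by $z^{-j}\M$ and $\nu$ by $|z|^{jp}\nu$. By Lemma~\ref{le:normal} we may thus assume that $\M=G\PP^p_\om$, where $\om=|G|^p\nu\in\LL_\alpha$ is reproducing.

By Theorem~\ref{th:BB}, $P_\om$ has norm at most $C(\alpha)pp'$ on $L^p_\om$. It fixes the polynomials, and by \eqref{eq:size} it maps bounded compactly supported functions into $H^\infty$. It is therefore a projection of $L^p_\om$ onto $\PP^p_\om$. Since $F\mapsto F/G$ is an isometry of $L^p_\nu$ onto $L^p_\om$, the required projection is $F\mapsto GP_\om(F/G)$. Finally, $(1-|z|^2)^\beta\in\LL_{\max\{\beta,0\}}$.
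\end{proof}

\section{The case $\alpha\ge1$}\label{sec:sharp}

\begin{proposition}
There is no $c>0$ such that $|B^\om_a(z)|\ge c/\om(S(a,z))$ for all $a,z\in\D$ and all reproducing $\om\in\LL_1$.
\end{proposition}

\begin{proof}
Such an estimate would imply $|B^\om_a(z)|\ge c$. Let $\Phi(w)=\tanh(w/2)$, where $w=t+i\theta$ and $|\theta|<\pi/2$. For $0<\eta<1$, define $\nu$ by
$$(\nu\circ\Phi)|\Phi'|^2=m_\eta(\theta)=\cos\theta+\frac\eta8\cos^{\eta-1}\theta.$$
Then $\nu\in\LL_1$, because $\log(m_\eta(\theta)/\cos\theta)$ is convex. By the Paley--Wiener and Plancherel theorems, for real $s$ and $t$ the kernel $K^\nu_{\Phi(s)}(\Phi(t))$ is a constant multiple of $k_\eta(t-s)$, where
$$k_\eta(t)=\int_\R\frac{e^{i\xi t/2}}{W_\eta(\xi)}\,d\xi,\qquad W_\eta(\xi)=\int_{-\pi/2}^{\pi/2}e^{\xi\theta}m_\eta(\theta)\,d\theta\ge\frac{2\cosh(\pi\xi/2)}{1+\xi^2}.$$
Formula \eqref{eq:transfer} uses only Lemma~\ref{le:normal}, so it holds for $\alpha=1$. It gives $|k_\eta(2t)|k_\eta(0)\ge c|k_\eta(t)|^2$. As $\eta\to0$,
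$$W_\eta(\xi)\to W_0(\xi)=\frac{9+\xi^2}{4(1+\xi^2)}\cosh\frac{\pi\xi}2,$$
and the inequality passes to the corresponding function $k_0$ by dominated convergence. The zeros of $W_0$ nearest to $\R$ are the double zeros $\pm3i$. By the residue theorem, $|k_0(t)|\asymp te^{-3t/2}$ as $t\to\infty$. Hence $k_0(2t)/k_0(t)^2\to0$, a contradiction.
\end{proof}

For $\alpha>1$ we use a theorem of Lin, Xu and Yu \cite{LXY}: there is a finite set $\{a_1,\dots,a_n\}\subset\D$ such that the subspace $\M$ of functions in $A^2_\alpha$ vanishing on it is not generated by $\M\ominus z\M$.

\begin{proposition}
For each $\alpha>1$ there are a reproducing $\om\in\LL_\alpha$ and a bounded compactly supported $f$ such that $P_\om(f)\notin L^p_\om$ for $p\ge4+\alpha$.
\end{proposition}

\begin{proof}
For $0\le r\le1$, put $q_r=\prod_j(z-ra_j)$ and $\nu_r=|q_r|^2(1-|z|^2)^\alpha$. Then $A^2_{\nu_r}=A^2_\alpha$ with equivalent norms. Let $G_r$ be the normalized kernel of $A^2_{\nu_r}$ at the origin. The function $q_rG_r$ spans $q_rA^2_\alpha\ominus zq_rA^2_\alpha$. It is the last vector obtained by orthonormalizing the successive divided differences of $\lambda\mapsto(1-\lambda z)^{-2-\alpha}$ at the nodes $r\ol a_1,\dots,r\ol a_n,0$. Hence $G_r$ is analytic in a fixed neighborhood of $\ol\D$ and depends continuously on $r$ there. Moreover, $G_0$ is constant.

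A function which is analytic on $\ol\D$ and has no zeros in $\D$ is outer, and thus cyclic in $A^2_\alpha$. So $G_1$ has a zero in $\D$. Take the least $r$ for which $G=G_r$ has a zero in $\ol\D$, and write $\nu=\nu_r$. By Hurwitz's theorem $G$ has no zeros in $\D$, so it is cyclic and vanishes at a point of $\T$. The weight $\om=|G|^2\nu\in\LL_\alpha$ is reproducing, $A^2_\nu=G\PP^2_\om$, and \eqref{eq:transfer} holds.

The functional $h\mapsto\int_\D h\nu\,dA$ on $A^2_\nu$ involves only the first $n+1$ Taylor coefficients of $h$. It can therefore be written as $\langle h,F\rangle_{L^2_\nu}$, where $F$ is bounded and supported on a closed annulus in $\D$, centered at the origin and free of zeros of $q_r$. Then $\Pi_\nu(F)=1$, and $f=F/G$ satisfies $P_\om(f)=1/G$. Since $G$ vanishes at a point of $\T$, we have $\int_\D|G|^{2-p}\nu\,dA=\infty$ for $p\ge4+\alpha$.
\end{proof}

This weight violates \eqref{eq:size}, and also Theorem~\ref{th:BB} with $v=1$. By interpolation and duality, it violates Theorem~\ref{th:weak} as well.

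\begin{thebibliography}{99}

\bibitem{ARS} A.~Aleman, S.~Richter and C.~Sundberg, Beurling's theorem for the Bergman space, Acta Math. 177 (1996), 275--310.

\bibitem{B82} D.~Bekoll\'e, In\'egalit\'e \`a poids pour le projecteur de Bergman dans la boule unit\'e de $\mathbb C^n$, Studia Math. 71 (1982), 305--323.

\bibitem{B86} D.~Bekoll\'e, Projections sur des espaces de fonctions holomorphes dans des domaines plans, Canad. J. Math. 38 (1986), 127--157.

\bibitem{BB} D.~Bekoll\'e and A.~Bonami, In\'egalit\'es \`a poids pour le noyau de Bergman, C. R. Acad. Sci. Paris S\'er. A 286 (1978), 775--778.

\bibitem{DHWW} Y.~Duan, J.~Hong, S.~Wang and Z.~Wang, Localization and weighted theory on the Bergman spaces, arXiv:2609.27713.

\bibitem{DKS} P.~Duren, D.~Khavinson and H.~S.~Shapiro, Extremal functions in invariant subspaces of Bergman spaces, Illinois J. Math. 40 (1996), 202--210.

\bibitem{DKSS} P.~Duren, D.~Khavinson, H.~S.~Shapiro and C.~Sundberg, Contractive zero-divisors in Bergman spaces, Pacific J. Math. 157 (1993), 37--56.

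\bibitem{H91} H.~Hedenmalm, A factorization theorem for square area-integrable analytic functions, J. Reine Angew. Math. 422 (1991), 45--68.

\bibitem{H00} H.~Hedenmalm, An off-diagonal estimate of Bergman kernels, J. Math. Pures Appl. 79 (2000), 163--172.

\bibitem{HJS} H.~Hedenmalm, S.~Jakobsson and S.~Shimorin, A biharmonic maximum principle for hyperbolic surfaces, J. Reine Angew. Math. 550 (2002), 25--75.

\bibitem{KZ} B.~Korenblum and K.~Zhu, Complemented invariant subspaces in Bergman spaces.

\bibitem{L} A.~K.~Lerner, On pointwise estimates involving sparse operators, New York J. Math. 22 (2016), 341--349.

\bibitem{LO} A.~K.~Lerner and S.~Ombrosi, Some remarks on the pointwise sparse domination, J. Geom. Anal. 30 (2020), 1011--1027.

\bibitem{LW} Y.~Li and Z.~Wang, Strong and weak-type estimates for radial weighted Bergman projections, arXiv:2607.10742.

\bibitem{LXY} Z.~Lin, S.~Xu and T.~Yu, The critical value for the Beurling-type theorem in weighted Bergman spaces, arXiv:2609.36723.

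\bibitem{Mei} T.~Mei, BMO is the intersection of two translates of dyadic BMO, C. R. Math. Acad. Sci. Paris 336 (2003), 1003--1006.

\bibitem{Mo} K.~Moen, Sharp weighted bounds without testing or extrapolation, Arch. Math. 99 (2012), 457--466.

\bibitem{PR21} J.~\'A.~Pel\'aez and J.~R\"atty\"a, Bergman projection induced by radial weight, Adv. Math. 391 (2021), 107950.

\bibitem{PRW} J.~\'A.~Pel\'aez, J.~R\"atty\"a and B.~D.~Wick, Bergman projection induced by kernel with integral representation, J. Anal. Math. 138 (2019), 325--360.

\bibitem{PRWW} A.~Pennanen, J.~R\"atty\"a, S.~Wang and F.~Wu, Optimal off-diagonal upper estimates for Bergman reproducing kernels, arXiv:2607.19959.

\bibitem{PoRe} S.~Pott and M.~C.~Reguera, Sharp B\'ekoll\'e estimates for the Bergman projection, J. Funct. Anal. 265 (2013), 3233--3244.

\bibitem{S01} S.~Shimorin, Wold-type decompositions and wandering subspaces for operators close to isometries, J. Reine Angew. Math. 531 (2001), 147--189.

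\bibitem{S02} S.~Shimorin, An integral formula for weighted Bergman reproducing kernels, Complex Var. Theory Appl. 47 (2002), 1015--1028.

\end{thebibliography}

\end{document}
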